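# A short proof of the structure theorem for RCD spaces with maximal first Betti number drop

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Peng proved that RCD spaces collapsing with maximal drop of the first Betti number carry Seifert torus fibrations. We give a short proof of their full theorem. Harmonic charts form a $C^1$ atlas on the almost regular part of a non-collapsed RCD space, and this atlas is stable under convergence. The fibrations then come from elementary differential topology. The proof also shows that the global fibration does not require a smooth base.

## 1. Introduction

Let $(X_i,d_i,\mathfrak m_i)$ be compact $\mathrm{RCD}(K,N)$ spaces with $N\ge2$ and diameter at most $D$. Suppose they converge in the measured Gromov–Hausdorff (GH) sense to a space $X$ of rectifiable dimension $m$. Throughout, we assume
$$b_1(X_i)-b_1(X)=N-m=:k\ge1,$$
and put $b=b_1(X)$.

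Let $P_i:\hat X_i\to X_i$ be the maximal abelian cover, with deck group $H_i=H_1(X_i;\mathbb Z)$. Pass once and for all to a subsequence with an equivariant limit $(\hat X_i,p_i,H_i)\to(Y,p,H)$. Write $P:Y\to X=Y/H$ for the projection and $f_i:X_i\to X$ for the induced GH approximations. The regular set of a space $Z$ is $\mathcal R(Z)$. Condition **(R)** means $\mathcal R(Y)=Y$.

A *Seifert $\mathbb T^k$-fibration* is a map which, over a *model neighbourhood* of each base point, is equivalent to $(\mathbb T^k\times\mathbb D)/Q\to\mathbb D/Q$. Here $\mathbb D\subset\mathbb R^m$ is a ball whose centre corresponds to that point. The finite abelian *local group* $Q$ acts linearly and faithfully on $\mathbb D$, and freely by translations on $\mathbb T^k$.

### Previous results

For manifolds collapsing to a manifold, Huang and Wang [HW] proved that the Betti number drops by at most $N-m$, and that equality gives a torus bundle. Peng, Wang and Wang [PWW] showed that affine torus bundles with this equality are principal and become products on finite covers. The inequality for general limits is due to Zamora [Za] and Santos-Rodríguez–Zamora [SZ], with another proof in [HHWZ]. Zamora and Zhu [ZZ] conjectured the torus bundle statement for RCD spaces.

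Huang and Peng [HP] settled the conjecture by proving the following theorem. Theirs is the only earlier proof I know. Parts (iv) and (v) are stated here in a stronger form.

**Theorem A.**

**(i)** For large $i$, $\mathfrak m_i=c_i\mathcal H^N$ and the $\hat X_i$ are uniformly non-collapsed. The space $Y$ is non-collapsed $\mathrm{RCD}(K,N)$. Moreover $H\cong\mathbb R^k\times\mathbb Z^b\times C$ with $C$ finite abelian, and $H_0=\mathbb R^k$ acts freely. Put $W=Y/H_0$ and $\Gamma=H/H_0=\mathbb Z^b\times C$, so that $X=W/\Gamma$. If $w\in W$ lies over $x$, then $C_x:=\Gamma_w\le C$, and small balls about $x$ are isometric to $B(w,r)/C_x$. If $x\in\mathcal R(X)$, then $C_x$ is trivial.

There is an open set $G\subset X$ containing $P(\mathcal R(Y))$ with the following properties.

**(ii)** $G$ is a topological orbifold. Its local groups are the $C_x$, acting linearly and faithfully.

**(iii)** $G\supset\mathcal R(X)$, so $G$ is dense and has full measure. Also $\dim_{\mathcal H}X=m$. If the $X_i$ have no boundary, then $\dim_{\mathcal H}(X\setminus G)\le m-2$.

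**(iv)** Let $V$ be open with $\bar V\subset G$. For large $i$ there are open sets $E_i\subset X_i$ and Seifert $\mathbb T^k$-fibrations $\sigma_i:E_i\to V$, with local groups $C_x$, such that $\sup d(\sigma_i,f_i)\to0$. For each compact $L\subset V$, eventually $f_i^{-1}(L)\subset E_i$. Every $x\in G$ has such a neighbourhood $V$ that is itself a model neighbourhood of $x$.

**(v)** Assume (R). Then $G=X$, so (iv) gives global fibrations $\sigma_i:X_i\to X$. They are $o(1)$-GH approximations, and the local fibrations may be taken to be their restrictions. Furthermore:

- **(a)** $\sigma_i$ is the orbit map of a continuous effective $\mathbb T^k$-action whose isotropy over $x$ is isomorphic to $C_x$.
- **(b)** $\widetilde W=W/\mathbb Z^b$ is a closed manifold with $X=\widetilde W/C$. There are regular coverings $\widetilde X_i\to X_i$ with deck group $C$ and homeomorphisms $\widetilde X_i\cong\widetilde W\times\mathbb T^k$, whose first components are $C$-equivariant and induce $\sigma_i$.
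- **(c)** If $X$ is a smooth closed Riemannian orbifold, then $\widetilde W$ is a Riemannian manifold and $X=\widetilde W/C$ as Riemannian orbifolds. The local group of $\sigma_i$ at $x$ is conjugate in $O(m)$ to the orbifold group $\Gamma_x^{\rm orb}$.

If $X$ is a closed Riemannian manifold, then (R) holds, every $C_x$ is trivial, $\sigma_i$ is a principal bundle, and $\widetilde W\to X$ is a regular covering with deck group $C$.

### What is new

In [HP], part (iv) is proved near single points, and the global fibration in (v) requires $X$ to be a smooth Riemannian orbifold. We deduce all the fibrations from one statement. Place the $X_i$ and $X$ in a common metric space so that $\sup_x d(x,f_i(x))\to0$.

**Theorem B.** For large $i$ there are injective homomorphisms $\phi_i:H_i\to H$ whose images $\Lambda_i$ are lattices with $H/\Lambda_i\cong\mathbb T^k$, and which have the following property. Let $L\subset G$ be compact, let $\eta>0$ be small, and put
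$$\Omega_i(L,\eta)=\{z\in\hat X_i:d(P_iz,L)<\eta\}.$$
For large $i$ there is a $\phi_i$-equivariant open embedding $F_i:\Omega_i(L,\eta)\to Y$ whose image contains $P^{-1}(L)$, and $\sup d(PF_i,P_i)\to0$.

Thus, over $L$, the space $X_i$ is $Y/\Lambda_i$ and the fibration is $Y/\Lambda_i\to Y/H$.

The proof in [HP] linearizes the action at every small scale. It builds transverse and orbit coordinates separately, with splitting estimates for each, and then identifies the fibres. Its global part uses an equivariant regularization theorem from [HHWZ].

Our only analytic estimate is a Taylor expansion for harmonic functions, proved in Section 3. We import no transformation theorem, canonical Reifenberg theorem, rank inequality, regularization theorem or topological submersion theorem. We use no result of [HP]. Borrowed ideas are credited where they occur.

## 2. Background

**Convergence** [FY]. For isometries, $g_i\to g$ means that $g_iz_i\to gz$ whenever $z_i\to z$. Put $|g|=d(gp,p)$, where $p$ is the base point, and $Q(R)=\{g\in Q:|g|\le R\}$.

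Equivariant convergence $(Z_i,p_i,Q_i)\to(Z,p,Q)$ means that every element of $Q$ is a limit of elements of $Q_i$, and that every sequence $g_i\in Q_i$ with $|g_i|$ bounded subconverges to an element of $Q$. It implies $Z_i/Q_i\to Z/Q$. Statements about convergent sequences are also meant along subsequences. Closed isometry groups act properly. We write abelian groups additively, and $g^{-1}z$ for the action of $-g$.

We use the following standard facts.

**(F1)** The $\mathrm{RCD}(K,N)$ condition passes to limits [GMS] and covers [MW]. These spaces are semi-locally simply connected [Wa], their geodesics do not branch [De], and their isometry groups are Lie groups [So, GS]. A line in an $\mathrm{RCD}(0,N)$ space splits off as a factor, with its Busemann function as coordinate [Gi].

**(F2)** The regular set has full measure [BS]. The rectifiable dimension $\dim$ is lower semicontinuous [Ki]. If $\dim Z=N$, the measure is $c\mathcal H^N$ [BGHZ]. Such a space is *non-collapsed*, and we normalize $c=1$.

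**(F3)** [DG] If non-collapsed spaces converge to a space of Hausdorff dimension $N$, then $\mathcal H^N$ converges.

We may take $K\le0$. In a non-collapsed space, let $\vartheta_r(z)$ be the volume of $B(z,r)$ divided by the model volume. As $r\downarrow0$ it increases to $\vartheta(z)\le1$, with equality exactly at regular points. Call $B(z,r)$ *$\delta$-flat* if
$$|K|r^2<\delta\quad\text{and}\quad\vartheta_{4r}(z)>1-\delta .$$
This condition is scale invariant and passes to smaller concentric balls. If $B(z_j,1)$ is $\delta_j$-flat and $\delta_j\to0$, then $B(z_j,2)$ converges to a Euclidean ball. For $\delta\le\delta(N)$, the open set $\{\vartheta>1-\delta\}$ is a topological $N$-manifold [CC, Theorem A.1.1], [KM].

**(F4)** Having no boundary is a local condition, and it passes to non-collapsed limits [BNS, Theorem 1.6]. It implies $\dim_{\mathcal H}(Z\setminus\mathcal R(Z))\le N-2$ [DG].

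**(F5)** Bounded harmonic functions satisfy uniform interior Lipschitz estimates [Ji]. Along a convergent sequence of spaces, locally uniform limits of harmonic functions are harmonic. Conversely, if $z_i\to z$ and $r<R$, a harmonic function on $B(z,R)$ is, on $B(z,r)$, a uniform limit of harmonic functions on $B(z_i,r)$ [AH, Section 4].

The last result is stated in [AH] for Sobolev convergence along a subsequence. The Lipschitz estimate gives uniform convergence. Since the result applies to every subsequence, it holds for the full sequence.

## 3. Harmonic charts form a $C^1$ atlas

In this section all spaces are non-collapsed $\mathrm{RCD}(K,N)$. For a map $u$ on a set $B$, put
$$\operatorname{osc}_Bu=\operatorname{diam}u(B),\qquad \operatorname{dis}_Bu=\sup_{x,x'\in B}\big||u(x)-u(x')|-d(x,x')\big|.$$
We use the compactness method of Avellaneda and Lin [AL]. Parts (a) and (b) of Lemma 3.2 are versions of the transformation and canonical Reifenberg theorems of [CJN, BNS]. Part (c) is the additional observation behind this paper.

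**Lemma 3.1.** There are $A\ge1$, $\theta\in(0,1/16]$, $\epsilon\in(0,\theta/2]$ and $\delta>0$, depending only on $N$, such that the following hold on every $\delta$-flat ball $B=B(z,1)$.

(a) There is a harmonic $u:B\to\mathbb R^N$ with $\operatorname{dis}_Bu\le\epsilon/12$.

(b) If $u:B\to\mathbb R^N$ is harmonic and $\operatorname{dis}_Bu\le\epsilon$, there is a matrix $T$ with $|T^{\pm1}|\le2$ and $\operatorname{dis}_{B(z,\theta)}Tu\le\epsilon\theta$.

(c) If $u$ is as in (b) and $f$ is harmonic with $\operatorname{osc}_Bf\le1$, there is a covector $a$ with $|a|\le A$ and $\operatorname{osc}_{B(z,\theta)}(f-au)\le\theta^{3/2}$.

*Proof.* Normalize $u(z)=0$ and $f(z)=0$. First let $B$ be Euclidean. Polarization gives $\langle u(x),u(x')\rangle=\langle x,x'\rangle+O(\epsilon)$. So the matrix $S$ with rows $2u(e_\alpha/2)$ satisfies
$$SS^{\mathsf T}=I+O(\epsilon),\qquad Su(x)=x+O(\epsilon).$$
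Apply the interior derivative estimates to the harmonic maps $Su-\mathrm{id}$ and $f$. For small $\epsilon$, the choices $T=du(0)^{-1}$ and $a=df(0)T$ give $|T^{\pm1}|\le2$, $|a|\le A$ and
$$|Tu(x)-x|\le A\epsilon|x|^2,\qquad |f(x)-au(x)|\le A|x|^2\qquad(|x|\le1/2),$$
with $A=A(N)$. Fix $\theta$ with $2A\theta^{1/2}<1$, and then fix $\epsilon$. The distortion and oscillation bounds in (b) and (c) now hold strictly on the closed ball of radius $\theta$.

If no $\delta$ worked for (b) or (c), then by (F3) and (F5) a sequence of counterexamples would subconverge to harmonic maps on the Euclidean ball. The $T$ and $a$ of the limit would work for late terms of the sequence, a contradiction. Part (a) follows in the same way, by approximating the Euclidean coordinates using (F5). ∎

Fix these constants, with $\delta\le\delta(N)$. From now on, *flat* means $\delta$-flat.

**Lemma 3.2.** Put $B_j=B(z,\theta^j)$. Suppose $B_0$ is flat and $u:B_0\to\mathbb R^N$ is harmonic with $\operatorname{dis}_{B_0}u\le\epsilon$.

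(a) There are matrices $T_0=I,T_1,\dots$ with $|(T_{j+1}T_j^{-1})^{\pm1}|\le2$ and $\operatorname{dis}_{B_j}T_ju\le\epsilon\theta^j$.

(b) $|u(x)-u(z)|\ge\frac12d(x,z)^{5/4}$ on $B_0$.

(c) If $f$ is harmonic on $B_l$ with oscillation at most $1$, there is a covector $a$ with $|a|\le A_l$ and
$$|f(x)-f(z)-a(u(x)-u(z))|\le A_l|u(x)-u(z)|^{6/5}\quad\text{on }B_l .$$
Here $A_l$ depends only on $N$ and $l$.

*Proof.* (a) Iterate Lemma 3.1(b).

(b) We have $|T_j|\le2^j\le\theta^{-j/4}$. If $\theta^{j+1}\le d(x,z)<\theta^j$, then
$$|T_j(u(x)-u(z))|\ge d(x,z)-\epsilon\theta^j\ge d(x,z)/2 .$$
Divide by $|T_j|$.

(c) Scale $f$ so that its oscillation is at most $\theta^{3l/2}$. Starting from $a_l=0$, we construct $a_j$ with $\operatorname{osc}_{B_j}(f-a_ju)\le\theta^{3j/2}$. Apply Lemma 3.1(c), on $B_j$ rescaled to radius one, to $\theta^{-j}T_ju$ and $\theta^{-3j/2}(f-a_ju)$. This gives
$$a_{j+1}=a_j+\theta^{j/2}a_j'T_j,\qquad |a'_j|\le A .$$
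Since $2\theta^{1/2}\le1/2$, the $a_j$ converge to some $a$ with $|a|\le2A$. For $n\ge j$, part (a) gives $\operatorname{osc}_{B_j}T_nu\le3\cdot2^{n-j}\theta^j$. Hence
$$\operatorname{osc}_{B_j}(f-au)\le\theta^{3j/2}+3A\sum_{n\ge j}\theta^{n/2}2^{n-j}\theta^j\le7A\theta^{3j/2}.$$
So the remainder is $O(d(x,z)^{3/2})$. Now use (b). ∎

Put $Z^\circ=\{\vartheta>1-\delta\}\subset Z$. This open set contains $\mathcal R(Z)$ and is invariant under isometries.

Suppose $B(x,r)$ is flat for all $x\in\bar B(z,r)$, and $u:B(z,2r)\to\mathbb R^N$ is harmonic with distortion at most $\epsilon r$. We call the restriction of $u$ to $B(z,r/2)$ a *harmonic chart*. Lemma 3.2 applies at each of its points, so
$$|u(x)-u(x')|\ge\tfrac12r^{-1/4}d(x,x')^{5/4}.\tag{1}$$
By invariance of domain, the chart is an open embedding. If $\bar B(x,s)$ lies in the chart, the boundary of $u(B(x,s))$ lies in the image of the sphere. By (1), $u(B(x,s))$ therefore contains the ball of radius $\frac12r^{-1/4}s^{5/4}$ about $u(x)$.

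Every $z\in Z^\circ$ is the centre of a harmonic chart. Indeed, for small $r$, Lemma 3.1(a) gives
$$\text{a harmonic map }u:B(z,3r)\to\mathbb R^N\text{ with distortion at most }\epsilon r/4.\tag{2}$$
Now let $Z_i\to Z$ and $z_i\to z$. By (F3) and (F5), this chart is a uniform limit of harmonic charts $u_i$ centred at $z_i$, with the same $r$. We call $u_i\to u$ *converging charts*. By (1), $u_i^{-1}\to u^{-1}$ locally uniformly on the image of the limit chart.

**Proposition 3.3.** The harmonic charts form a $C^1$ atlas on $Z^\circ$, in which harmonic functions and isometries are $C^1$. Let $u_i\to u$ be converging charts, and let harmonic functions $\psi_i$ converge uniformly to $\psi$ near a point $x$ of the limit chart. Then $\psi_i\circ u_i^{-1}\to \psi\circ u^{-1}$ in $C^1$ near $u(x)$.

*Proof.* By Lemma 3.2(c), a harmonic function read in a harmonic chart has a first-order Taylor expansion at every point. The derivative is locally bounded and the remainder is locally uniformly of order $6/5$. Compare the expansions at two points $\xi,\xi'$ on a ball of radius $|\xi-\xi'|$. The two derivatives then differ by $O(|\xi-\xi'|^{1/5})$.

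These $C^{1,1/5}$ bounds are uniform in $i$, so Arzelà–Ascoli gives the convergence. Transition maps are $C^1$ because their components are harmonic functions read in a chart. Isometries carry harmonic charts to harmonic charts. ∎

No regularity of the metric in these charts is claimed. Honda and Zhang [HZ] obtain such regularity under a positive injectivity radius assumption.

Let $F_i$ map subsets of $Z_i$ to a fixed $C^1$ manifold. We say that **$F_i\to F$ in $C^1$ at $z\in Z^\circ$** if, for converging charts containing $z$, the maps $F_i\circ u_i^{-1}$ are eventually defined on a fixed neighbourhood of $u(z)$ and converge there in $C^1$ to $F\circ u^{-1}$. This condition is open in $z$. By Proposition 3.3 it does not depend on the charts.

Convergent isometries $g_i\to g$ pull converging charts back to converging charts. Therefore
$$F_i\to F\text{ in }C^1\text{ at }gz\quad\Longrightarrow\quad F_i\circ g_i\to F\circ g\text{ in }C^1\text{ at }z.\tag{3}$$
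In particular, a convergent sequence of isometries of $Z$ converges in $C^1$ on $Z^\circ$.

The charts also give the known absence of small subgroups (compare [SZ, ZZ]).

**Lemma 3.4.** Let a compact isometry group $Q$ fix $z\in Z^\circ$. Suppose that, along a sequence $s\to0$, it moves the points of $B(z,s)$ uniformly by $o(s)$. Then $Q$ is trivial.

*Proof.* Take $u$ as in (2) with $3r=s$. Its $Q$-average differs from $u$ by at most $\epsilon r/4+o(r)$, so the average is a harmonic chart. It is both invariant and injective, so $Q$ fixes a ball about $z$ pointwise. Since geodesics from $z$ do not branch, $Q$ fixes every point. ∎

## 4. The groups

**Lemma 4.1.** Let $(Z_i,p_i,Q_i)\to(Z,p,Q)$ with closed abelian groups, and suppose $Q$ is generated by $\{|g|<R\}$. Let $R_i\to\infty$. Let $\ell_i:Q_i(R_i)\to\mathbb R^n$ be continuous and additive where defined, with $\ell_i(Q_i(R))$ spanning $\mathbb R^n$.

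Then, along a subsequence, there are $T_i\in GL(n,\mathbb R)$ and a continuous homomorphism $\ell:Q\to\mathbb R^n$ with spanning image such that $T_i\ell_i(g_i)\to\ell(g)$ whenever $g_i\to g$.

*Proof.* Choose $g_{i,1},\dots,g_{i,n}\in Q_i(R)$ whose images have the largest absolute determinant. Let $T_i$ send these images to the standard basis. By Cramer's rule, $|T_i\ell_i|_\infty\le1$ on $Q_i(R)$. By additivity, $|T_i\ell_i|_\infty\le1/j$ on $Q_i(R/j)$, so the maps are equicontinuous.

They are bounded along each convergent sequence $g_i\to g$, because $g$ is a finite sum of elements of norm less than $R$. The Arzelà–Ascoli diagonal argument gives $\ell$. The $g_{i,\alpha}$ subconverge, so the image of $\ell$ contains the standard basis. ∎

The abelian Lie group $H$ is generated by $\{|h|<3D\}$, and likewise for $H_i$. Hence $H=\mathbb R^{k_1}\times\mathbb Z^{k_2}\times C$ with $C$ compact. Stabilizers are compact, so they lie in $C$.

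Put $n=k_1+k_2$ and let $\mathbb Z^n\subset H$ be the standard lattice. Approximating its basis gives homomorphisms $\gamma_i:\mathbb Z^n\to H_i$ with $\gamma_i(e)\to e$ for each $e$. Choose $R$ with $\mathbb Z^n\cdot B(p,R)=Y$. Then for large $i$,
$$H_i=\gamma_i(\mathbb Z^n)+H_i(R).\tag{4}$$
Otherwise the geodesic space $\hat X_i/\gamma_i(\mathbb Z^n)$ has a point at distance exactly $R$ from its base point. Lift it to $\bar B(p_i,R)$. A limit of these lifts has distance at least $R$ from $\mathbb Z^np$, which is impossible.

### Proof of Theorem A(i)

The dimension count follows the outline of [HHWZ] and [HP].

Since $H_i(R)$ is finite, (4) gives $b+k\le k_1+k_2$. The map $Y/(\mathbb R^{k_1}\times C)\to X$ is a connected regular covering with group $\mathbb Z^{k_2}$, so $k_2\le b$. Thus $k\le k_1$.

Let $y$ lie over a regular point of $X$. Take a blow-up $(s_j^{-1}Y,y,H)\to(Y_\infty,o,Q)$, so that $Y_\infty/Q=\mathbb R^m$. The coordinate axes lift to lines through $o$. Each coordinate function, lifted to $Y_\infty$, is $1$-Lipschitz and equals arclength on its line. It is therefore the splitting coordinate of that line. Hence $Y_\infty=\mathbb R^m\times Z$, where $Q$ acts trivially on $\mathbb R^m$ and transitively on $Z$.

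So $Y_\infty$ is homogeneous and all its points are regular. A blow-up of $(Y_\infty,o,Q)$ is again a blow-up of $(Y,y,H)$. We may thus assume $Y_\infty=\mathbb R^\nu$, with $\nu\le\dim Y$ by (F2). As $Q$ is abelian and transitive on $Z$, each of its elements has constant displacement. So $Q$ is the translation group $\mathbb R^{\nu-m}$.

Let $H_y$ be the stabilizer and $\mu=\dim(H/H_y)\ge k_1$. For small $s$, the set $\{h:d(hy,y)\le s\}$ projects onto a small neighbourhood of the identity in $H/H_y$. The logarithm of $H/H_y$ maps it additively onto a neighbourhood of $0\in\mathbb R^\mu$. Lemma 4.1, applied along the blow-up, gives a linear surjection $\mathbb R^{\nu-m}\to\mathbb R^\mu$. Therefore
$$k\le k_1\le \mu\le\nu-m\le\dim Y-m\le k .$$
It follows that $k_1=\mu=k$, $k_2=b$ and $\nu=\dim Y=N$.

By (F2), $Y$ is non-collapsed, and so are $\hat X_i$ and $X_i$ for large $i$. Volume convergence, the diameter bound and Bishop–Gromov give a uniform lower bound for the volumes of unit balls in $\hat X_i$.

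One tangent cone at $y$ is $\mathbb R^N$, so $\vartheta(y)=1$. Thus
$$P^{-1}(\mathcal R(X))\subset\mathcal R(Y).\tag{5}$$
In the blow-up, every limit of elements of $H_y$ is a translation fixing $o$, hence the identity. By Lemma 3.4, $H_y$ is trivial. So $\dim H=\mu=k_1$, and $C$ is finite.

Since all stabilizers lie in $C$, the group $H_0=\mathbb R^k$ acts freely, and $\Gamma_w=H_y$ for any $y\in Y$ with image $w$. The description of small balls follows because $\Gamma$ acts properly discontinuously by isometries. ∎

We record a consequence. Let $a:H\to\mathbb R^k$ be the projection. Let $\beta\ge0$ be continuous and compactly supported on $Y$, and positive on $\bar B(p,D)$. Put
$$\tau(y)=\int_Ha(h)\beta(h^{-1}y)\,dh\Big/\int_H\beta(h^{-1}y)\,dh .$$
Then $\tau(hy)=\tau(y)+a(h)$. So $y\mapsto(\tau(y),H_0y)$ is a homeomorphism
$$Y\cong\mathbb R^k\times W,\quad\text{equivariant for the product action of }H=\mathbb R^k\times\Gamma.\tag{6}$$

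**Proposition 4.2.** For large $i$ there are homomorphisms $\phi_i:H_i\to H$ such that:

(a) $g_i\to h$ implies $\phi_i(g_i)\to h$;

(b) if $|\phi_i(g_i)|$ is bounded, so is $|g_i|$;

(c) $\Lambda_i=\phi_i(H_i)$ contains $\mathbb Z^n$ with finite index and surjects onto $\Gamma$. In particular, $H/\Lambda_i$ is a $k$-torus.

*Proof.* **The $\mathbb R^k$-component.** We now know that $H_i$ has rank $n$. By (4), $\gamma_i$ is injective with image of finite index. So there is a unique homomorphism $\ell_i:H_i\to\mathbb R^n$ with $\ell_i\gamma_i=\mathrm{id}$.

Let $\ell:H\to\mathbb R^k\times\mathbb Z^b\subset\mathbb R^n$ be the projection. Every continuous homomorphism $H\to\mathbb R^n$ with spanning image is $T\ell$ for an invertible $T$. By Lemma 4.1, every subsequence has a further subsequence along which $T_i\ell_i\to T\ell$. Evaluating at $\gamma_i(e)$ gives $T_i\to T$. Hence $\ell_i\to\ell$ along the full sequence. In particular, $\ell_i$ is bounded on sequences of bounded norm.

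**The $\Gamma$-component.** Let $\mathrm{pr}:H\to\Gamma$ be the projection. Equivariant convergence provides maps $H_i(R)\to H$, $s\mapsto\bar s$, with $\bar0=0$, such that $s_i\to h$ implies $\bar s_i\to h$. For large $i$ and all $s,s',s''\in H_i(R)$,
$$s+s'-s''=\gamma_i(e)\quad\Longrightarrow\quad\mathrm{pr}(\bar s+\bar s'-\bar s'')=\mathrm{pr}(e).$$
Indeed, along a sequence of counterexamples $e=\ell_i(s+s'-s'')$ is bounded. We may take $e$ constant and $s,s',s''$ convergent. Then $\bar s+\bar s'-\bar s''\to e$, and $\Gamma$ is discrete, a contradiction.

By this implication and (4), $\Pi_i(\gamma_i(e)+s)=\mathrm{pr}(e+\bar s)$ is a well-defined homomorphism $H_i\to\Gamma$. Define $\phi_i:H_i\to\mathbb R^k\times\Gamma$ by the first $k$ components of $\ell_i$, together with $\Pi_i$. Then $\phi_i\gamma_i=\mathrm{id}$.

**The properties.** Write $g_i=\gamma_i(e_i)+s_i$ as in (4). If $g_i\to h$, then $e_i=\ell_i(g_i-s_i)$ is bounded. So $e_i+\bar s_i\to h$, which gives (a). By (a), $\phi_i(s_i)$ is bounded for any $s_i\in H_i(R)$. So if $\phi_i(g_i)$ is bounded, then $e_i=\phi_i(g_i)-\phi_i(s_i)$ is bounded, which gives (b). Part (c) follows from (4), and from (a) applied to finitely many generators of $\Gamma$. ∎

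## 5. The good set

Put $M=Y^\circ$ and $G=P(M)$. Then $G$ is open, $P^{-1}(G)=M$, and $G\supset P(\mathcal R(Y))\supset\mathcal R(X)$ by (5).

The next lemma is the mollification argument of Bochner and Montgomery [BM].

**Lemma 5.1.** The action $H\times M\to M$ is $C^1$. Each $y\in M$ is the centre of a harmonic chart $u$ such that, for $(v,z)$ near $(0,y)$ in $H_0\times M$,
$$u(vz)=u(z)+Jv+O\big(|v|\,d(z,y)+|v|^2\big).\tag{7}$$
Here $|v|$ is the Euclidean norm and $J:\mathbb R^k\to\mathbb R^N$ is linear and injective.

*Proof.* Take $u_0$ as in (2), centred at $y$. Let $\chi$ be a smooth probability density on $\mathbb R^k$ supported close to $0$. Then $u(z)=\int\chi(v)u_0(vz)\,dv$ is harmonic and uniformly close to $u_0$, so it is a harmonic chart. The formula
$$u(vz)=\int\chi(v'-v)\,u_0(v'z)\,dv'$$
shows that $u(vz)$ is smooth in $v$, with $v$-derivatives that are bounded and Lipschitz in $z$. This gives (7).

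The $z$-derivative is jointly continuous by (3). So the action is $C^1$ near $(0,y)$, and hence everywhere. If $Jv=0$, the curve $t\mapsto(tv)y$ has zero velocity at $t=0$, and so for all $t$ by the group law. Freeness gives $v=0$. ∎

### Proof of Theorem A(ii)

We use the usual slice construction. Let $y\in M$ lie over $x$. Take a chart $u$ with $u(y)=0$, and replace it by the average of $(dc_y)^{-1}\circ u\circ c$ over $c\in C_x$. In the new $C^1$ chart, $C_x$ acts linearly.

The group $C_x$ fixes $H_0y$ pointwise. Choose an invariant inner product, and let $\mathbb D$ be a small ball in the orthogonal complement of $T_y(H_0y)$. Then
$$(H\times\mathbb D)/C_x\to M,\qquad(h,\xi)\mapsto h\xi,$$
is a local $C^1$ diffeomorphism by the inverse function theorem. It is injective when $\mathbb D$ is small. Indeed, suppose $h_j\xi_j=\xi_j'$ with $\xi_j,\xi_j'\to y$ in $\mathbb D$. By properness, $h_j$ subconverges to some $c\in C_x$, and local injectivity forces $h_j=c$ eventually.

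Call the image $O=H\mathbb D$ a *tube*. An element of $C_x$ acting trivially on $\mathbb D$ fixes $O$ pointwise. The open set $P(O)$ contains regular points, so this element is trivial by (i).

Thus $\mathbb D$ projects to a *linear disc* in $W$. By this we mean an open neighbourhood of a point over $x$ that is disjoint from its translates by $\Gamma\setminus C_x$, and is equivariantly a centred ball in a faithful orthogonal representation of $C_x$. These discs are the required orbifold charts. ∎

### Proof of Theorem A(iii)

Only the dimension statements remain, and here we repeat the argument of [HP]. Each fibre of $P$ contains a topological copy of $\mathbb R^k$, so it has positive $\mathcal H^k$-measure [HuW, Chapter VII]. For $S\subset Y$ and $s\ge0$, Eilenberg's inequality [Fe, 2.10.25] says
$$\int_X^*\mathcal H^k(S\cap P^{-1}x)\,d\mathcal H^s(x)\le c(k,s)\,\mathcal H^{k+s}(S).$$
So if $S$ is $H$-invariant and $\mathcal H^{k+s}(S)=0$, then $\mathcal H^s(P(S))=0$.

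Taking $S=Y$ gives $\dim_{\mathcal H}X\le m$. Equality holds because, by (ii), $X$ contains a topological $m$-ball. If the $X_i$ have no boundary, take $S=Y\setminus M$ and use (F4). ∎

## 6. Proof of Theorem B

We average as in Grove–Karcher [GK] and patch as in Cheeger [Ch]. Each component of a tube is a copy of the convex set $\mathbb R^k\times\mathbb D$, and $H$ acts by affine maps between these components. Convex combinations within one component are therefore defined, are $C^1$, and commute with $H$.

By (3) and Proposition 4.2(a), whenever $g_i\to h$,
$$F_i\to\mathrm{id}\text{ in }C^1\text{ at }hz\quad\Longrightarrow\quad\phi_i(g_i)^{-1}\circ F_i\circ g_i\to\mathrm{id}\text{ in }C^1\text{ at }z.\tag{8}$$

Call a compact set $L\subset G$ *admissible* if there are $\phi_i$-equivariant maps $F_i$, from invariant subsets of $\hat X_i$ to $M$, that converge to the identity in $C^1$ at every point of $P^{-1}(L)$.

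For such maps, the set of points of $C^1$ convergence is open, and it is $H$-invariant by (8). So it contains all points over the closed $\eta$-neighbourhood of $L$, for small $\eta$. Any sequence $z_i\in\Omega_i(L,\eta)$ can be moved by $H_i$ into a bounded set, and then subconverges to such a point. Hence, for large $i$,
$$F_i\text{ is a local diffeomorphism on }\Omega_i(L,\eta),\qquad\sup_{\Omega_i(L,\eta)}d(PF_i,P_i)\to0.\tag{9}$$

**Step 1: each point of $G$ has an admissible neighbourhood contained in the image of a tube.**

Let $y\in M$ have tube $O$, and let $u_i\to u$ be converging charts centred at $y_i\to y$. For small $r$, the maps $\iota_i=u^{-1}\circ u_i$ send $B(y_i,7r)$ into $O$ and converge to the identity in $C^1$ on $B(y,7r)\subset O$.

Choose a $C^1$ function $\beta:M\to[0,1]$ that equals $1$ on $B(y,3r)$ and has compact support in $B(y,4r)$. Let $\beta_i=\beta\circ\iota_i$, extended by zero. On $H_i\cdot B(y_i,r)$ put
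$$F_i(z)=\sum_{g\in H_i}\omega_g(z)\,\phi_i(g)^{-1}\iota_i(gz),\qquad \omega_g(z)=\frac{\beta_i(gz)}{\sum_{g'\in H_i}\beta_i(g'z)} .$$
Reindexing shows that this formula is equivariant. So it suffices to study it on $B(y_i,r)$.

There, only the elements of $S_i=\{g:d(gy_i,y_i)<5r\}$ contribute. Measure derivatives in the chart $u_i$ and the affine coordinates of $O$. Every sequence $g_i\in S_i$ subconverges, so (3) and (8) give
$$\max_{g\in S_i}\|\phi_i(g)^{-1}\circ\iota_i\circ g-\iota_i\|_{C^1}\to0,\qquad\max_{g\in S_i}\|\beta_i\circ g\|_{C^1}=O(1).$$
In particular, the averaged points lie in one component of $O$, so $F_i$ is defined.

Each $g$ with $d(gy_i,y_i)<r$ contributes $1$ to the denominator of $\omega_g$. The number of such $g$ is at least a fixed fraction of $\#S_i$, because $B(y_i,5r)$ is covered by boundedly many sets of diameter less than $r$. Therefore $\sum_g|d\omega_g|=O(1)$, and
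$$F_i-\iota_i=\sum_g\omega_g\,\big(\phi_i(g)^{-1}\circ\iota_i\circ g-\iota_i\big)\to0\quad\text{in }C^1 .$$
So $P(\bar B(y,r/2))$ is admissible.

**Step 2: every compact subset of $G$ is admissible.**

Let $L$ and $L'$ be admissible, with maps $F_i$ and $F_i'$, and suppose $L'\subset P(O)$ for a tube $O$. By Step 1 and induction, it suffices to show that $L\cup L'$ is admissible.

Choose $\eta$ as in (9) for $L'$, so small that the closed $\eta$-neighbourhood of $L'$ lies in $P(O)$. An invariant cutoff on $\mathbb D$ gives an $H$-invariant $C^1$ function $\beta:M\to[0,1]$ that equals $1$ near $P^{-1}(L')$ and is supported over the $\eta/2$-neighbourhood of $L'$. Put $\beta_i=\beta\circ F_i'$ on $\Omega_i(L',\eta)$, and $\beta_i=0$ elsewhere. Define
$$F_i''=(1-\beta_i)F_i+\beta_iF_i'$$
wherever this makes sense, ignoring a term whose coefficient is zero. These maps are equivariant.

Near points over $L'$, they eventually equal $F_i'$. Near points over $L$ outside $\operatorname{supp}\beta$, they eventually equal $F_i$. The remaining points over $L$ lie in $O$, and there $F_i\to\mathrm{id}$, $F_i'\to\mathrm{id}$ and $\beta_i\to\beta$ in $C^1$. In each case $F_i''\to\mathrm{id}$ in $C^1$.

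**Step 3: the maps are embeddings.**

Given $L$, take $F_i$ and $\Omega_i=\Omega_i(L,\eta)$ as in (9). Suppose $F_i\to\mathrm{id}$ in $C^1$ at $z$, and $z_i\to z$. By the inverse function theorem, $F_i$ is eventually injective on a ball of small fixed radius about $z_i$, and the image of that ball contains a fixed neighbourhood of $z$.

It follows that $F_i(\Omega_i)$ eventually contains any given compact subset of $P^{-1}(L)$. This image is $\mathbb Z^n$-invariant and $P^{-1}(L)/\mathbb Z^n$ is compact. So it eventually contains $P^{-1}(L)$.

Suppose that $F_i(z_i)=F_i(z_i')$ with $z_i\ne z_i'$ in $\Omega_i$, along a subsequence. By equivariance we may assume $z_i\to z$. Write $z_i'=g_iz_i''$ with $z_i''$ bounded. Then
$$\phi_i(g_i)F_i(z_i'')=F_i(z_i),$$
so $\phi_i(g_i)$ is bounded. By Proposition 4.2(b), $z_i'$ is bounded. Each limit point of $z_i'$ equals $\lim F_i(z_i')=z$. This contradicts injectivity on a ball of fixed radius.

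Finally, take any non-empty $L$. Since $F_i$ is injective and equivariant and $H_i$ acts freely, $\phi_i$ is injective. ∎

## 7. The fibrations

Let $\mathbb T_i=H/\Lambda_i\cong\mathbb T^k$.

### Proof of Theorem A(iv)

Apply Theorem B to $\bar V$. It identifies the open set
$$E_i=F_i^{-1}(P^{-1}V)/H_i\subset X_i$$
with $P^{-1}(V)/\Lambda_i$. Let $\sigma_i:E_i\to V$ be induced by $P$. The estimate $\sup d(PF_i,P_i)\to0$ on $\Omega_i(\bar V,\eta)$ gives both assertions involving $f_i$.

Since $H_i$ acts freely, $\Lambda_i$ acts freely on $P^{-1}(V)$. So for $x\in V$ we have $\Lambda_i\cap C_x=0$, and $C_x$ acts freely by translations on $\mathbb T_i$.

Let $\mathbb D$ be any linear disc over $x$ with $\mathbb D/C_x\subset V$. By (6), $P^{-1}(\mathbb D/C_x)=(H\times\mathbb D)/C_x$. Dividing by $\Lambda_i$ gives
$$\sigma_i^{-1}(\mathbb D/C_x)=(\mathbb T_i\times\mathbb D)/C_x.\tag{10}$$
This is the Seifert model. For the last assertion of (iv), take $V=\mathbb D/C_x$ with $\mathbb D$ small. ∎

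### Proof of Theorem A(v), except (c)

Under (R) we have $M=Y$ and $G=X$. Taking $V=X$ identifies $X_i$ with $Y/\Lambda_i$. The restrictions of the resulting $\sigma_i$ satisfy (iv), by (10) and $\sup d(\sigma_i,f_i)\to0$.

(a) The torus $\mathbb T_i$ acts on $Y/\Lambda_i$ with orbit map $\sigma_i$. Its isotropy over $x$ is $(C_x+\Lambda_i)/\Lambda_i\cong C_x$. This is trivial over regular points, so the action is effective.

(b) The linear discs make $W$ a manifold. The group $\mathbb Z^b$ acts on it freely, properly and cocompactly, so $\widetilde W$ is a closed manifold.

Put $\Lambda_i^0=\Lambda_i\cap\mathbb R^k$. By Proposition 4.2(c), the projection $\Lambda_i\to C$ is onto, with kernel $\Lambda_i^0\times\mathbb Z^b$. By (6),
$$\widetilde X_i:=Y/(\Lambda_i^0\times\mathbb Z^b)\cong\widetilde W\times(\mathbb R^k/\Lambda_i^0).$$
This is a regular covering of $Y/\Lambda_i$ with deck group $C$. Its projection to $\widetilde W$ is equivariant and induces $\sigma_i$.

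If $X$ is a Riemannian manifold, all its points are regular. Then (5) gives (R), and every $C_x$ is trivial by (i). So $C$ acts freely on $\widetilde W$, and (10) is a local trivialization of a principal bundle. ∎

## 8. Comparison with a Riemannian orbifold structure

It remains to prove (v)(c), which identifies our orbifold structure with the given smooth one. Assume (R) and that $X$ is a smooth Riemannian orbifold. We use a classical fact; see [Sw, Lemma 1] and [La, Section 2.1].

**Lemma 8.1.** Let $Q,Q'\le O(m)$ be finite. Every vertex-preserving isometry between balls about the vertices of $\mathbb R^m/Q$ and $\mathbb R^m/Q'$ is induced by an orthogonal map conjugating $Q$ to $Q'$.

*Proof.* This is clear for $m\le1$. For $m\ge2$, the map is the cone over an isometry $S^{m-1}/Q\to S^{m-1}/Q'$. Apply the induction hypothesis to its tangent cones and use exponential maps. This shows that, near each point of the sphere, the map is induced by some $T\in O(m)$.

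The coset $Q'T$ is determined by the germ, since finitely many proper subspaces cannot cover an open set. It is therefore constant on the connected sphere. Finally, $TQT^{-1}$ and $Q'$ have the same orbits, so they coincide. ∎

Fix $w\in W$ over $x$, and let $q:W\to X$ be the projection.

**Step 1: a blow-up of $(W,w,C_x)$ is $\mathbb R^m$ with a faithful orthogonal action.**

Let $y$ lie over $w$. Take the chart $u$ of Lemma 5.1, normalized by $u(y)=0$ and rescaled so that $r=1$. Let $T_j$ be as in Lemma 3.2, and put $s_j=\theta^j$.

Pass to a subsequence along which $(s_j^{-1}Y,y,H_0)\to(\mathbb R^N,0,Q)$, the $k$-planes $T_jJ(\mathbb R^k)$ converge, and each $c\in C_x$ converges to some $\rho(c)\in O(N)$. The representation $\rho$ is faithful, by Lemma 3.4 applied to its kernel.

By Lemma 3.2(a), the harmonic maps $u_j=s_j^{-1}T_ju$ are bounded by $2\theta^{-5l/4}$ on the rescaled ball of radius $\theta^{-l}$, for $0\le l\le j$. So they subconverge to an entire harmonic map $u_\infty$ of subquadratic growth. This map is linear. It is invertible because its distortion on the unit ball is at most $\epsilon$.

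Suppose $v_j\in H_0$ converges to $g\in Q$. Then $d(v_jy,y)=O(s_j)$, so $v_j\to0$ in $H_0$. Since $u$ is Lipschitz and $J$ is injective, (7) at $z=y$ gives $|v_j|=O(s_j)$. For $d(z,y)=O(s_j)$, (7) now gives
$$u_j(v_jz)-u_j(z)=s_j^{-1}T_jJv_j+O(2^js_j).$$
So $u_\infty\circ g-u_\infty$ is a constant vector in the limit $k$-plane. Thus $Q$ is a closed group of translations contained in a $k$-plane.

The quotient of $\mathbb R^N/Q$ by the finite group $\rho(C_x)$ is the tangent cone $\mathbb R^m/\Gamma_x^{\rm orb}$ of $X$. By dimension, $Q$ is the whole $k$-plane. The group $\rho(C_x)$ commutes with $Q$, so it fixes this plane pointwise and acts faithfully on its orthogonal complement $\mathbb R^m$. This proves Step 1.

As in [HP], comparing the volumes of unit balls in $\mathbb R^m/\rho(C_x)=\mathbb R^m/\Gamma_x^{\rm orb}$ gives
$$\#C_x=\#\Gamma_x^{\rm orb}\quad\text{for every }x\in X.\tag{11}$$

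**Step 2: lifting the radial dilations.**

Let $\pi:B^m(r)\to B(x,r)$ be an orbifold chart in normal coordinates. Take $r$ so small that $B(w,r)/C_x=B(x,r)$, and that $\xi\mapsto t\xi$ multiplies Riemannian lengths by a factor in $[t/2,2t]$ for $0<t\le1$. Both $q$ and $\pi$ preserve lengths of curves, because they preserve the distance from any given point to all sufficiently near points.

The orbifold group has constant order along each open ray $t\mapsto\pi(t\xi)$. By (11), so do the stabilizers in $W$. Hence $q$ is a covering over the ray. For $w'\in B(w,r)\setminus\{w\}$ with $q(w')=\pi(\xi)$, let $\lambda_t(w')$ be the point over $\pi(t\xi)$ on the sheet through $w'$. Put $\lambda_t(w)=w$. Then
$$\lambda_t:B(w,r)\to B(w,tr)$$
is a $C_x$-equivariant bijection.

The paths $t\mapsto\lambda_t(w')$ are $r$-Lipschitz. Limits of such lifts are lifts, and lifts are unique, so $\lambda_t$ is continuous. It is thus a homeomorphism on closed concentric balls. It multiplies lengths by a factor in $[t/2,2t]$, and so it multiplies distances on $\bar B(w,r/3)$ by such a factor.

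By Arzelà–Ascoli and Step 1, the maps $\lambda_{s_j}$, viewed as maps into $s_j^{-1}W$, subconverge to a $\rho$-equivariant homeomorphism
$$\Sigma:\bar B(w,r/3)\to\bar B^m(r/3).$$
If $q(w')=\pi(\xi')$ and $q(w'')=\pi(\xi'')$, then
$$d_{\mathbb R^m}\big(\Sigma w',\rho(C_x)\Sigma w''\big)=\lim_j s_j^{-1}d_X\big(\pi(s_j\xi'),\pi(s_j\xi'')\big)=d_{\mathbb R^m}\big(\xi',\Gamma_x^{\rm orb}\xi''\big).$$
By Lemma 8.1, after composing $\Sigma$ with an orthogonal map we have $\pi\circ\Sigma=q$ and $\rho(C_x)=\Gamma_x^{\rm orb}$.

So $\Sigma$ preserves lengths for the Riemannian metric of the chart, and is a local isometry. Isometries between smooth Riemannian charts are smooth. Hence $W$ and $\widetilde W$ are Riemannian manifolds, and $X=\widetilde W/C$ as Riemannian orbifolds.

Finally, $\Sigma$ makes $B(w,r/3)$ a linear disc on which $C_x$ acts as $\Gamma_x^{\rm orb}$. Using this disc in (10) proves (v)(c), and completes the proof of Theorem A. ∎
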